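\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\GP}{\operatorname{GPerm}^{[p]}}
\newcommand{\CT}{\operatorname{CT}}

\begin{document}

\title{A Short Proof of the Symmetries of the\\ Extended Graph Permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Crump proved that the extended graph permanent is unchanged by completion, the Schnetz twist and planar duality. We give a short, self-contained proof. Read by columns, the permanent is a sum over the tensions of the graph modulo a prime; read by rows, it is a sum over the flows. This gives duality. Completion and the twist both follow from one substitution in a Laurent polynomial.
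\end{abstract}

\section{Introduction}

Removing a vertex from a $4$-regular graph $\Gamma$ leaves a $4$-point graph $G$ of $\phi^4$ theory, called a \emph{decompletion} of $\Gamma$. The \emph{period} of $G$, when it converges, is the projective integral of $\Psi^{-2}$ over nonnegative edge variables, where $\Psi$ is the Kirchhoff polynomial. It does not depend on which vertex was removed, and it is unchanged by the Schnetz twist and by planar duality (see \cite{BK,Schnetz}).

Crump, DeVos and Yeats \cite{CDY} found a residue with the same three symmetries, the \emph{graph permanent}, which had appeared implicitly in \cite{ALM}. Crump \cite{Crump} enlarged it to a sequence of residues indexed by primes, the \emph{extended graph permanent}. His main result is the following.

\begin{theorem}[Theorem 1 in \cite{Crump}]\label{main}
For a $4$-regular graph $\Gamma$, the following hold.
\begin{itemize}
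\item All decompletions of $\Gamma$ share one extended graph permanent. (Theorem~\ref{completion})
\item The decompletions of a Schnetz twist of $\Gamma$ share it too. (Theorem~\ref{twist})
\item So does the dual of any connected planar decompletion of $\Gamma$. (Theorem~\ref{dual})
\end{itemize}
\end{theorem}

\noindent As in \cite{Crump}, the sequences agree term by term for suitable edge orientations, chosen independently of the prime. Also as in \cite{Crump}, we prove the first two statements for regular graphs of any degree, and a duality formula for connected planar graphs with any number of edges.

Two earlier approaches are known to us. The proof in \cite{Crump}, which extends that of \cite{CDY}, first needs the permanent to be invariant under row operations modulo $p$. It treats completion and the twist by bijections between edge taggings. For duality it uses totally unimodular pivoting, the standard representation of a dual matroid, cofactor expansion, and identities for least common multiples. Panzer and Yeats \cite{PY} later showed that the Martin invariant determines the \emph{square} of each term, and established the symmetries of the Martin invariant. Their congruence recovers Theorem~\ref{main} up to a sign that may depend on the prime.

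The proof below needs none of these tools. Its main step is Proposition~\ref{sums}, which writes the permanent both as a sum over tensions and as a sum over flows. Planar duality exchanges tensions with flows, and the first sum is visibly independent of the special vertex. Completion and the twist then come from the inversion $y\mapsto s/y$.

The ingredients have precedents. Lemma~\ref{powersum} is the usual step in the proof of the Chevalley--Warning Theorem (see \cite{Ax}). Following a suggestion of Brown, Crump combined that step with the row formula of Lemma~\ref{coeff} to obtain a point count, though not to prove invariance. The column formula involves the graph polynomial of Alon and Tarsi \cite{AT}, whose method is used in \cite{CDY} to connect the permanent with modular flows. The exchange of tensions and flows goes back to Tutte \cite{Tutte}. Finally, our inversion is an algebraic form of the reversal of tags in \cite{CDY,Crump}, modelled on the conformal arguments for the period in \cite{BK,Schnetz}.

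\section{The Extended Graph Permanent}

\subsection{Two facts about coefficients}

We write $[\mu]f$ for the coefficient of the monomial $\mu$ in $f$. The matrix $\mathbf 1_{r\times n}\otimes M$ is an $r\times n$ array of copies of $M$, so each row of $M$ is repeated $r$ times and each column $n$ times.

\begin{lemma}\label{coeff}
If $M$ is an $m\times k$ matrix and $rm=nk$, then
\begin{align*}
\Perm(\mathbf 1_{r\times n}\otimes M)
&=r!^{\,m}\,[x_1^r\cdots x_m^r]\prod_{j=1}^k\Big(\sum_i M_{ij}x_i\Big)^{n}\\
&=n!^{\,k}\,[z_1^n\cdots z_k^n]\prod_{i=1}^m\Big(\sum_j M_{ij}z_j\Big)^{r}.
\end{align*}
\end{lemma}

\begin{proof}
A term of the permanent matches columns with rows. To build one, assign an index $i$ to each of the $nk$ columns, using every index $r$ times; these choices are summed by the first coefficient. Then distribute the $r$ copies of each row, in $r!^{\,m}$ ways. The second formula is the first applied to the transpose.
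\end{proof}

\begin{lemma}\label{powersum}
If $p$ is prime and $f\in\F_p[x_1,\dots,x_k]$ has degree at most $k(p-1)$, then
\[
\sum_{x\in\F_p^k}f(x)=(-1)^k\,[x_1^{p-1}\cdots x_k^{p-1}]f .
\]
\end{lemma}

\begin{proof}
The sum $\sum_{x\in\F_p}x^j$ is $0$ for $0\le j<p-1$ and is $-1$ for $j=p-1$. Every monomial of $f$ other than $x_1^{p-1}\cdots x_k^{p-1}$ has an exponent below $p-1$.
\end{proof}

\subsection{The invariant as a sum}

Let $G=(V,E)$ be a graph with $m+1\ge2$ vertices and at least one edge; parallel edges are allowed. Orient each edge $e$ from a tail $t(e)$ to a head $h(e)$, and choose a \emph{special vertex} $w$. The reduced incidence matrix $M$ has rows indexed by $V\setminus\{w\}$ and columns indexed by $E$. Its entry $M_{ve}$ is $1$ at $v=h(e)$, is $-1$ at $v=t(e)$, and is $0$ otherwise. A loop gives a zero column.

\begin{definition}[\cite{Crump}]
Call a prime $p$ \emph{admissible} for $G$ if $n=(p-1)m/|E|$ is an integer. For such $p$, put
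\[
\GP(G)=\Perm\big(\mathbf 1_{(p-1)\times n}\otimes M\big)\bmod p\ \in\F_p .
\]
The sequence of these residues is the \emph{extended graph permanent} of $G$.
\end{definition}

Reversing an edge multiplies $\GP(G)$ by $(-1)^n$. Two sequences therefore count as \emph{equal} when they differ by $\varepsilon^n$, with $\varepsilon=\pm1$ independent of $p$. For a $4$-point graph $|E|=2m$, so the admissible primes are the odd ones and $n=(p-1)/2$.

A \emph{flow} is a vector $z\in\F_p^E$ with $Mz=0$. A \emph{tension} is a vector of differences $(x_{h(e)}-x_{t(e)})_{e\in E}$ with $x\in\F_p^V$.

\begin{proposition}\label{sums}
Let $p$ be admissible for $G$, and put $x_w=0$. Then, in $\F_p$,
\begin{align}
\GP(G)&=(-1)^m\Big[\prod_{v\ne w}x_v^{p-1}\Big]\prod_{e\in E}(x_{h(e)}-x_{t(e)})^n\label{eq:coeff}\\
&=\sum_{x\in\F_p^V,\ x_w=0}\ \prod_{e\in E}(x_{h(e)}-x_{t(e)})^n.\label{eq:tension}
\end{align}
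If $|E|>m$, then also
\begin{equation}\label{eq:flow}
\GP(G)=(-1)^{|E|-m}\,n!^{\,|E|}\sum_{z\ \mathrm{flow}}\ \prod_{e\in E}z_e^{\,p-1-n}.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:coeff} is the first formula of Lemma~\ref{coeff}, since $(p-1)!=-1$ by Wilson's Theorem. The product has degree $n|E|=m(p-1)$ in $m$ variables, so Lemma~\ref{powersum} gives \eqref{eq:tension}.

By Fermat's little theorem, the sum in \eqref{eq:flow} equals
\[
\sum_{z\in\F_p^E}\ \prod_{e\in E}z_e^{\,p-1-n}\prod_{v\ne w}\big(1-(Mz)_v^{p-1}\big).
\]
The summand has degree at most $(p-1-n)|E|+m(p-1)=(p-1)|E|$, and only the choice of $-(Mz)_v^{p-1}$ from every bracket can reach this degree. By Lemma~\ref{powersum}, the sum is
\[
(-1)^{|E|+m}\Big[\prod_{e\in E}z_e^{\,n}\Big]\prod_{v\ne w}(Mz)_v^{p-1}.
\]
The second formula of Lemma~\ref{coeff} now gives \eqref{eq:flow}.
\end{proof}

Adding a constant to all the $x_v$ does not change the summand in \eqref{eq:tension}. Hence \emph{$\GP(G)$ does not depend on the special vertex}.

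\begin{example}
For $K_4$ and $p=5$ we have $m=3$ and $n=2$. Equation \eqref{eq:coeff} gives $-[x^2y^2z^2]\,(x-y)^2(y-z)^2(z-x)^2=6\equiv1\pmod 5$, as tabulated in \cite{Crump}.
\end{example}

\section{Invariance Under the Three Operations}

Let $\Gamma$ be a loopless $d$-regular graph on $m+2\ge3$ vertices, with $d\geq1$. Each decompletion has $dm/2$ edges, so all have the same admissible primes, with $n=2(p-1)/d$. Excluding loops loses nothing in Theorem~\ref{main}: deleting a vertex that carries a loop does not give a $4$-point graph, a remaining loop makes every term zero, and a twist keeps loops.

Name two vertices $0$ and $\infty$, and give every other vertex $u$ a variable $y_u$. Weight the edges according to their ends:
\[
\omega(uv)=\frac{y_u}{y_v}-\frac{y_v}{y_u},\qquad
\omega(u0)=y_u,\qquad
\omega(u\infty)=\frac1{y_u},\qquad
\omega(0\infty)=1 .
\]
For a set of edges $H$, let $W_H=\prod_{e\in H}\omega(e)$. This Laurent polynomial is defined up to sign. We write $\CT$ for the constant term.

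\begin{lemma}\label{ct}
We have $\GP(\Gamma-\infty)=(-1)^m\CT\big((\pm W_\Gamma)^n\big)$, with a sign independent of $p$.
\end{lemma}

\begin{proof}
Put $x_u=y_u^2$ and $x_0=0$. Multiply $\omega(e)$ by $y_u$ for each end $u\notin\{0,\infty\}$ of $e$. The result is $1$ if $e$ meets $\infty$, and $\pm(x_{h(e)}-x_{t(e)})$ otherwise. Thus
\[
W_\Gamma\prod_u y_u^d=\pm\prod_{e\in E(\Gamma-\infty)}(x_{h(e)}-x_{t(e)}).
\]
Take $n$th powers, note that $y_u^{dn}=x_u^{p-1}$, and apply \eqref{eq:coeff} with $w=0$.
\end{proof}

\begin{lemma}\label{inversion}
Suppose that $0$ and $\infty$ have the same degree in $H$, and let $\overline H$ be $H$ with $0$ and $\infty$ exchanged. Replacing every $y_u$ by $s/y_u$ turns $W_H$ into $\pm W_{\overline H}$.
\end{lemma}

\begin{proof}
The substitution sends $\omega(uv)$ to $-\omega(uv)$, $\omega(u0)$ to $s\,\omega(u\infty)$, and $\omega(u\infty)$ to $s^{-1}\omega(u0)$. The powers of $s$ cancel because the two degrees agree.
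\end{proof}

\begin{theorem}\label{completion}
All decompletions of $\Gamma$ have equal extended graph permanents.
\end{theorem}

\begin{proof}
Call any two vertices $0$ and $\infty$. By Lemma~\ref{inversion} with $s=1$, inverting all variables turns $W_\Gamma$ into $\pm W_{\overline\Gamma}$, and it preserves constant terms. By Lemma~\ref{ct}, the sequence of $\Gamma-\infty$ equals that of $\overline\Gamma-\infty\cong\Gamma-0$.
\end{proof}

For the twist, split the edges of $\Gamma$ into two sides $L$ and $R$ that have no vertices in common outside $\{v_1,v_2,v_3,v_4\}$. An edge joining two of these four vertices may be put on either side. Obtain $R'$ from $R$ by exchanging $v_1$ with $v_2$ and $v_3$ with $v_4$. If $\Gamma'=L\cup R'$ is again $d$-regular, it is a \emph{Schnetz twist} of $\Gamma$.

\begin{theorem}\label{twist}
If $\Gamma'$ is a Schnetz twist of $\Gamma$, then the decompletions of $\Gamma$ and of $\Gamma'$ have equal extended graph permanents.
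\end{theorem}

\begin{proof}
Take $v_3=0$ and $v_4=\infty$. These have the same degree in $R$, since both graphs are $d$-regular. Let $y_1,y_2$ be the variables of $v_1,v_2$, and put $s=y_1y_2$. Let $\sigma$ replace $y_u$ by $s/y_u$ at the vertices of $R$ outside $\{v_1,\dots,v_4\}$, and fix all other variables. Then $\sigma$ fixes $W_L$.

As $y_1=s/y_2$ and $y_2=s/y_1$, the action of $\sigma$ on $W_R$ is the substitution of Lemma~\ref{inversion} followed by the exchange of $y_1$ and $y_2$. So $\sigma W_R=\pm W_{R'}$, and hence $\sigma W_\Gamma=\pm W_{\Gamma'}$. Now $\sigma$ is an involution that permutes the Laurent monomials and fixes $1$, so it preserves constant terms. Lemma~\ref{ct} gives the claim for $\Gamma-v_4$ and $\Gamma'-v_4$, and Theorem~\ref{completion} gives it for all decompletions.
\end{proof}

For duality no regularity is needed. We orient each dual edge from the face on the right of the original edge to the face on its left.

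\begin{theorem}\label{dual}
Let $G$ be a connected plane graph with $m+1\geq2$ vertices that is not a tree. Then $G$ and its dual $G^*$ have the same admissible primes, and
\[
\GP(G)=(-1)^{|E|-m}\,n!^{\,|E|}\,\GP(G^*),\qquad n=\frac{(p-1)m}{|E|}.
\]
If $|E|=2m$, then $G$ and $G^*$ have equal extended graph permanents.
\end{theorem}

\begin{proof}
By Euler's formula $G^*$ has $|E|-m+1$ vertices. Its value of $n$ is therefore $p-1-n$, and the admissible primes agree.

Take a function $x$ on the faces of $G$ that vanishes on one chosen face. The corresponding tension of $G^*$ is a flow of $G$, because the differences around a vertex telescope. This linear map is injective, as $G^*$ is connected. Its domain has dimension $|E|-m$, and so does the space of flows, as $G$ is connected. It is thus a bijection. Hence the sum in \eqref{eq:flow} for $G$ is the sum \eqref{eq:tension} for $G^*$, which proves the formula.

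If $|E|=2m$, then $p=2n+1$, and pairing $j$ with $p-j$ in Wilson's Theorem gives
\begin{equation}\label{eq:wilson}
-n!^{\,2}=(-1)^n .
\end{equation}
The factor in the formula is then $(-n!^{\,2})^m=\big((-1)^m\big)^n$, which is absorbed by reversing $m$ edges.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The point count}

The other result announced in the introduction of \cite{Crump} expresses the invariant as a point count. It is not needed above, but the same two lemmas give it at once. For a graph with $|E|=2m$, let $\widetilde F=\prod_{v\ne w}\sum_{e}M_{ve}\,y_e^2$, and let $[\widetilde F]_p$ be its number of zeros in $\F_p^E$.

\begin{proposition}
For every odd prime $p=2n+1$,
\[
\GP(G)\equiv(-1)^{mn}(-1)^{m+1}[\widetilde F]_p\pmod p .
\]
\end{proposition}

\begin{proof}
The polynomial $\widetilde F$ has degree at most $2m$ in $2m$ variables. By Lemma~\ref{powersum}, with $z_e=y_e^2$,
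\[
[\widetilde F]_p\equiv\sum_{y\in\F_p^E}\big(1-\widetilde F(y)^{p-1}\big)
=-\Big[\prod_e z_e^{\,n}\Big]\prod_{v\ne w}(Mz)_v^{p-1}.
\]
Multiply by $-n!^{\,2m}$, and apply Lemma~\ref{coeff} and \eqref{eq:wilson}.
\end{proof}

The factor $(-1)^{mn}$ is the usual orientation sign. The arXiv version of \cite{Crump} has $(-1)^m$ in place of $(-1)^{m+1}$; the difference is the factor $-1$ in the last display. As a check, two parallel edges at $p=5$ have permanent $4!\equiv4$, and $y_1^2+y_2^2$ has $9\equiv4$ zeros.

\section{Conclusion}

The sums \eqref{eq:tension} and \eqref{eq:flow} play the roles of the position space and momentum space Feynman integrals. Here the passage between them is just the fact that a matrix and its transpose have the same permanent.

For a $4$-point graph, the summand in \eqref{eq:tension} is the Legendre symbol of $\prod_e(x_{h(e)}-x_{t(e)})$. Each term of the extended graph permanent is therefore the reduction of an integer character sum. It would be interesting to compare these integers with the coefficients of the modular forms observed in \cite{Crump}.

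\begin{thebibliography}{9}

\bibitem{ALM}
Noga Alon, Nathan Linial, and Roy Meshulam.
\newblock Additive bases of vector spaces over prime fields.
\newblock {\em J. Combin. Theory Ser. A}, 57:203--210, 1991.

\bibitem{AT}
Noga Alon and Michael Tarsi.
\newblock Colorings and orientations of graphs.
\newblock {\em Combinatorica}, 12:125--134, 1992.

\bibitem{Ax}
James Ax.
\newblock Zeroes of polynomials over finite fields.
\newblock {\em Amer. J. Math.}, 86:255--261, 1964.

\bibitem{BK}
David Broadhurst and Dirk Kreimer.
\newblock Knots and numbers in $\phi^4$ theory to 7 loops and beyond.
\newblock {\em Int. J. Mod. Phys. C}, 6:519--524, 1995.

\bibitem{Crump}
Iain Crump.
\newblock Properties of the extended graph permanent.
\newblock arXiv:1608.01414, 2016.

\bibitem{CDY}
Iain Crump, Matt DeVos, and Karen Yeats.
\newblock Period preserving properties of an invariant from the permanent of signed incidence matrices.
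\newblock {\em Ann. Inst. Henri Poincar\'e D}, 3(4):429--454, 2016.

\bibitem{PY}
Erik Panzer and Karen Yeats.
\newblock Feynman symmetries of the Martin and $c_2$ invariants of regular graphs.
\newblock {\em Combinatorial Theory}, 5(1), \#10, 2025. arXiv:2304.05299.

\bibitem{Schnetz}
Oliver Schnetz.
\newblock Quantum periods: A census of $\phi^4$-transcendentals.
\newblock {\em Commun. Number Theory Phys.}, 4(1):1--48, 2010.

\bibitem{Tutte}
W. T. Tutte.
\newblock A contribution to the theory of chromatic polynomials.
\newblock {\em Canad. J. Math.}, 6:80--91, 1954.

\end{thebibliography}

\end{document}
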